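\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Twisted Polynomial Algebras and Rigidity of the Scalene Yang--Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
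\maketitle

\begin{abstract}
We study solutions of the non-braided scalene Yang--Baxter equation that are bilinear and nondegenerate in $N$ generators per site, without assuming any commutation relations. Suppose that the generators at one site span no zero divisors. A single solution then forces the quadratic monomials at the other two sites to span spaces of total dimension at most $N(N+1)$. At equality, all three sites obey the relations of twisted polynomial algebras governed by one invertible matrix $\Lambda$. Conversely, every $\Lambda$ gives a representation-independent family with at least $3N$ free coefficients. This classifies such solutions over all quadratic domains whose degree-two part is at least as large as that of a polynomial ring. Diagonal $\Lambda$ gives the quantum affine spaces of Padmanabhan, Maity and Korepin, and Jordan blocks give new families. A four-site identity then settles the question those authors left open: the infinite-dimensional weighted-shift triples are strongly purely scalene exactly when $\Lambda^2$ is not scalar. The same criterion holds for Weyl realizations in every dimension, whose transfer matrices are also shown to self-commute.
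\end{abstract}

\tableofcontents

\section{Introduction}

The Yang--Baxter equation (YBE),
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\label{eq:YBE}
\end{equation}
is the usual source of commuting transfer matrices in solvable lattice models \cite{Baxter,KBI}. Its \emph{scalene} version places a different operator on each pair of sites,
\begin{equation}
A_{12}B_{13}C_{23}=C_{23}B_{13}A_{12}.
\label{eq:scalene}
\end{equation}
Two-state vertex solutions of \eqref{eq:scalene} were analysed by Hietarinta and Viallet \cite{HV}. More recently, set-theoretic solutions were considered in \cite{KK}, and a scalene triple was used in \cite{PMK0} to uncover a symmetry of a spin chain.

The closest earlier work is that of Padmanabhan, Maity and Korepin \cite{PMK}, which extends the Clifford solutions of \cite{PK}. It concerns operators of the form
\begin{equation}
A=\sum_{i,j=1}^N a_{ij}\,x_i\otimes y_j,\qquad
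B=\sum_{i,j=1}^N b_{ij}\,x_i\otimes z_j,\qquad
C=\sum_{i,j=1}^N c_{ij}\,y_i\otimes z_j,
\label{eq:ansatz}
\end{equation}
under three assumptions. Each family $x$, $y$, $z$ generates a quantum affine space, so that for instance $x_ix_j=q_{ij}x_jx_i$. The matrices $a,b,c$ are diagonal. Finally, \eqref{eq:scalene} holds for all values of their diagonal entries. The main result of \cite{PMK} is that the exchange parameters must then be $\lambda_i/\lambda_j$ at sites $1$ and $3$, and $\lambda_j/\lambda_i$ at site $2$.

Here we remove all three assumptions. We take one solution \eqref{eq:ansatz}, with arbitrary invertible matrices $a,b,c$, and \emph{derive} the commutation relations from it. We need only the absence of zero divisors at one site and a lower bound on the number of independent quadratic monomials at the other two. Every quantum affine space has both properties, and neither can be omitted. The resulting relations are those of a Zhang twist \cite{Zhang} of the polynomial ring by a linear automorphism $\Lambda$. Flat quantum affine spaces are the familiar twists with diagonal $\Lambda$ (see \cite[Example~4.9]{Rog}).

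We also use the two notions of purity from \cite{PMK}. A family of triples is \emph{weakly purely scalene} if generically none of $A,B,C$ solves \eqref{eq:YBE}. It is \emph{strongly purely scalene} if, in addition, no rescalings and local changes of basis bring it generically to the form
\begin{equation}
A=R(u,v),\qquad B=R(u,w),\qquad C=R(v,w).
\label{eq:spectral}
\end{equation}
Here $R$ is one meromorphic Yang--Baxter family on a connected spectral domain, and $u,v,w$ vary independently. Strong purity was proved in \cite{PMK} for three examples, of local dimensions $2$, $3$ and $4$. It was left unresolved for the infinite-dimensional realization, which we settle.

Our approach is to rewrite \eqref{eq:scalene} as a trace identity for three spaces of matrices. When $a=b=c=1$ and the three spaces coincide, the identity says that the invariant three-form of $\mathfrak{gl}_N$ vanishes on a subspace. Hivert \cite{Hivert} studied the maximal such subspaces of semisimple Lie algebras and identified them with the points of a wonderful compactification. The scalene problem involves three different spaces and a form that need not be alternating, and we treat it directly.

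Section~\ref{sec:construction} gives the trace identity and the new solutions. Section~\ref{sec:rigidity} contains the main result, Theorem~\ref{thm:main}. Section~\ref{sec:reps} treats representations, purity and transfer matrices, and Section~\ref{sec:conclusions} concludes. Two lemmas on matrix spaces are proved in Appendix~\ref{app:lemmas}.

\section{$N$-generator algebras : matrix deformations}
\label{sec:construction}

Let $\cS_1,\cS_2,\cS_3$ be unital associative algebras over $\C$, and let $N\ge2$. Choose elements $x_i\in\cS_1$, $y_i\in\cS_2$, $z_i\in\cS_3$ for $1\le i\le N$. We call them generators, although they need not generate the algebras. Let $n_1,n_2,n_3$ be the dimensions of the spans of $\{x_ix_j\}$, $\{y_iy_j\}$ and $\{z_iz_j\}$.

The quadratic relations are recorded by three spaces of $N\times N$ matrices,
\begin{equation}
\cM_1=\{(\phi(x_ix_j))_{ij}\},\qquad
\cM_2=\{(\phi(y_jy_i))_{ij}\},\qquad
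\cM_3=\{(\phi(z_iz_j))_{ij}\},
\end{equation}
where $\phi$ runs over all linear functionals on the relevant algebra. Note the reversed order at site $2$. We have $\dim\cM_\alpha=n_\alpha$. Put
\[
g_{12}=a,\qquad g_{13}=b,\qquad g_{23}=c,\qquad g_{\beta\alpha}=g_{\alpha\beta}^T .
\]

\begin{proposition}[Trace criterion]
\label{prop:trace}
The operators \eqref{eq:ansatz} solve \eqref{eq:scalene} if and only if
\begin{equation}
\tr(M_1g_{13}M_3g_{32}M_2g_{21})=\tr(M_1g_{12}M_2g_{23}M_3g_{31})
\quad\text{for all }M_\alpha\in\cM_\alpha .
\label{eq:trace}
\end{equation}
\end{proposition}

\begin{proof}
A tensor vanishes exactly when all product functionals vanish on it. Applying a product functional to
\[
A_{12}B_{13}C_{23}=\sum a_{ij}b_{kl}c_{mn}\;x_ix_k\otimes y_jy_m\otimes z_lz_n
\]
gives $\tr(M_1bM_3c^TM_2a^T)$. In $C_{23}B_{13}A_{12}$ the two generators at each site appear in the opposite order, so each $M_\alpha$ is replaced by $M_\alpha^T$. Transposing the whole product under the trace gives $\tr(M_1aM_2cM_3b^T)$.
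\end{proof}

Condition \eqref{eq:trace} is invariant under all permutations of the three sites. It is also invariant under invertible linear changes of the generators, which act by
\begin{equation}
M_\alpha\mapsto u_\alpha M_\alpha u_\alpha^T,\qquad
g_{\alpha\beta}\mapsto u_\alpha^{-T}g_{\alpha\beta}\,u_\beta^{-1}.
\label{eq:change}
\end{equation}

For $\Lambda\in GL_N(\C)$ write $(\Lambda x)_i=\sum_k\Lambda_{ik}x_k$. We call the family $x$ \emph{$\Lambda$-commuting} if
\begin{equation}
x_i(\Lambda x)_j=x_j(\Lambda x)_i\qquad\text{for all }i,j.
\label{eq:twisted}
\end{equation}
For diagonal $\Lambda$ this reads $x_ix_j=(\lambda_i/\lambda_j)x_jx_i$. The algebra $\cP_\Lambda$ presented by \eqref{eq:twisted} is the Zhang twist of the polynomial ring by $\Lambda$. It is a domain with the Hilbert series of the polynomial ring \cite{Zhang,Rog}.

Let $\Sym$ be the space of symmetric matrices. For invertible $L$ we have $L\,\Sym=\Sym\,L^{-T}$. Hence $x$ is $\Lambda$-commuting exactly when $\cM_1\subseteq\Lambda\,\Sym$, and similarly for $z$. At site $2$, the inclusion $\cM_2\subseteq\Lambda\,\Sym$ means that $y$ is $\Lambda^{-1}$-commuting. The space $L\,\Sym$ determines $L$ up to a scalar, because $uvv^T$ is symmetric for all vectors $v$ only if the matrix $u$ is scalar.

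Finally, define
\begin{equation}
\cH_\Lambda=\{m\in\operatorname{Mat}_N(\C):\ \Lambda^Tm=m\Lambda\}.
\end{equation}
This space is closed under transposition. Since $\Lambda$ is similar to $\Lambda^T$, it contains an invertible matrix $m_0$. It equals $m_0$ times the centralizer of $\Lambda$, so its dimension is at least $N$.

\begin{theorem}[Matrix-deformed construction]
\label{thm:construct}
Let $x$ and $z$ be $\Lambda$-commuting and let $y$ be $\Lambda^{-1}$-commuting. Then \eqref{eq:ansatz} solves \eqref{eq:scalene} for all $a,b,c\in\cH_\Lambda$.
\end{theorem}

\begin{proof}
For $P\in\Lambda\,\Sym$ we have $P^T=\Lambda^{-1}P\Lambda^T$, and for $m\in\cH_\Lambda$ we have $\Lambda^Tm\Lambda^{-1}=m$. Therefore
\begin{equation}
\tr(P_1^Tm_1\cdots P_r^Tm_r)=\tr(P_1m_1\cdots P_rm_r)
\qquad(P_k\in\Lambda\,\Sym,\ m_k\in\cH_\Lambda).
\label{eq:cycle}
\end{equation}
The case $r=3$ gives \eqref{eq:trace}.
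\end{proof}

\begin{example}[Jordanian solution]
Take $N=2$ and $\Lambda=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ with $h\neq0$. The three algebras are Jordan planes,
\[
[x_1,x_2]=hx_2^2,\qquad [y_1,y_2]=-hy_2^2,\qquad [z_1,z_2]=hz_2^2 .
\]
The space $\cH_\Lambda$ consists of the symmetric matrices with $m_{11}=0$. Thus
\[
A=a_1(x_1\otimes y_2+x_2\otimes y_1)+a_2\,x_2\otimes y_2,
\]
with $B$ and $C$ of the same form, solves \eqref{eq:scalene} for six arbitrary coefficients. Since $\Lambda$ is not diagonalizable, no change of generators turns these algebras into quantum planes.
\end{example}

\section{Arbitrary algebras : rigidity and classification}
\label{sec:rigidity}

We call the family $x$ \emph{integral} if $(\sum_iu_ix_i)(\sum_jv_jx_j)\ne0$ for all nonzero $u,v\in\C^N$. Linearly independent elements of any domain form an integral family.

A space $\cM$ of matrices is \emph{transitive} if $\cM v=\C^N$ for every $v\neq0$; see \cite{DMR}. Equivalently, $u^T\cM v\neq0$ for all nonzero $u,v$. This property is preserved by transposition and by multiplication with invertible matrices on either side. The family at site $\alpha$ is integral exactly when $\cM_\alpha$ is transitive.

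\begin{theorem}[Rigidity]
\label{thm:main}
Suppose that \eqref{eq:ansatz} solves \eqref{eq:scalene} for one triple of invertible matrices $a,b,c$. Let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, and suppose that the family at site $\alpha$ is integral. Then
\begin{equation}
n_\beta+n_\gamma\le N(N+1).
\label{eq:bound}
\end{equation}
If equality holds, then $n_\beta=n_\gamma=\binom{N+1}2$, and there is $\Lambda\in GL_N(\C)$ such that, after linear changes of the generators,
\[
x,z\text{ are }\Lambda\text{-commuting},\qquad
y\text{ is }\Lambda^{-1}\text{-commuting},\qquad
a,b,c\in\cH_\Lambda .
\]
The matrix $\Lambda$ is unique up to similarity and a nonzero scalar factor.
\end{theorem}

\begin{proof}
By the symmetry of \eqref{eq:trace} we may take $\alpha=1$. By \eqref{eq:change} we may also take $a=b=1$. The trace criterion becomes
\begin{equation}
\tr(PM_2cM_3)=\tr(PM_3c^TM_2),\qquad P\in\cM_1,\ M_2\in\cM_2,\ M_3\in\cM_3 .
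\label{eq:reduced}
\end{equation}

\emph{Step 1: the bound.}
For $P\in\cM_1$ put $F=c^{-T}P$ and $G=Pc^{-1}$, and define
\[
T_P(M)=PMc-c^TMP=c^T(FM-MG)\,c .
\]
Equation \eqref{eq:reduced} says that $T_P(\cM_2)$ is orthogonal to $\cM_3$ under the trace pairing. Hence
\begin{equation}
n_2+n_3\le N^2+\dim(\cM_2\cap\ker T_P).
\label{eq:ranknullity}
\end{equation}
Both $F$ and $G$ range over transitive spaces. By Lemma~\ref{lem:simple}, there is a dense open set $\mathcal U\subseteq\cM_1$ on which each of them has $N$ distinct eigenvalues. For $P\in\mathcal U$, the kernel of $T_P$ has a basis of matrices $v\xi^T$ with
\[
Fv=\theta v,\qquad G^T\xi=\theta\xi ,
\]
one for each common eigenvalue $\theta$. Its dimension is at most $N$, which proves \eqref{eq:bound}.

\emph{Step 2: the spaces $\cM_2$ and $\cM_3$.}
Assume equality from now on. By \eqref{eq:ranknullity}, for every $P\in\mathcal U$ the matrices $F$ and $G$ have the same spectrum and $\ker T_P\subseteq\cM_2$. Near a point $P_0\in\mathcal U$ choose $\theta(P)$, $v(P)$ and $\xi(P)$ holomorphically. Then $v(P)\xi(P)^T\in\cM_2$.

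Differentiating $Fv=\theta v$ gives
\begin{equation}
(F-\theta)\dot v\equiv-\dot Fv \pmod{\C v}.
\label{eq:perturb}
\end{equation}
The operator $F-\theta$ is invertible on $\C^N/\C v$, and $\dot Fv$ is arbitrary by transitivity. So $P\mapsto[v(P)]\in\PP^{N-1}$ is a submersion. The same argument applies to $P\mapsto[\xi(P)]$.

The kernels of the two differentials at $P_0$ both have codimension $N-1$, so they have a common complement. On the affine slice through $P_0$ along this complement, both maps are local biholomorphisms. Thus $[v]\mapsto[\xi]$ is a local biholomorphism of $\PP^{N-1}$ with $v\xi^T\in\cM_2$.

Lemma~\ref{lem:rankone} now gives $n_2\ge\binom{N+1}2$. Exchanging sites $2$ and $3$ gives $n_3\ge\binom{N+1}2$. Both are therefore equalities, and the same lemma yields invertible matrices $L_2,L_3$ with
\[
\cM_2=L_2\,\Sym,\qquad \cM_3=L_3\,\Sym .
\]

\emph{Step 3: the space $\cM_1$ and the coefficients.}
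Put $M_2=L_2vv^T$ and $M_3=L_3ww^T$ in \eqref{eq:reduced}, where $v,w$ are now arbitrary vectors. This gives
\begin{equation}
(v^TL_2^TP^Tw)\,(v^TcL_3w)=(v^TPL_3w)\,(v^TL_2^Tcw).
\label{eq:factor}
\end{equation}
The form $v^TcL_3w$ has rank $N\geq2$, so it is an irreducible polynomial in $(v,w)$. If it did not divide $v^TL_2^Tcw$, it would divide $v^TPL_3w$ for every $P$. That would give $\cM_1\subseteq\C c$, contradicting transitivity. After rescaling $L_3$ and cancelling in \eqref{eq:factor}, we therefore have
\begin{equation}
L_2^Tc=cL_3,\qquad L_2^TP^T=PL_3\quad\text{for all }P\in\cM_1 .
\label{eq:two}
\end{equation}

Eliminating $P^T$ between the second relation and its transpose gives
\[
P\,L_2L_3^{-1}=L_3^TL_2^{-T}\,P .
\]
Apply this to an eigenvector $v_0$ of $L_2L_3^{-1}$ with eigenvalue $\kappa$. Since $\cM_1v_0=\C^N$, we get $L_3^TL_2^{-T}=\kappa$, that is, $L_3=\kappa L_2$.

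Now \eqref{eq:two} reads $(PL_2)^T=\kappa PL_2$, so $\kappa=\pm1$. If $\kappa=-1$, then $v^TPL_2v=0$ for all $P$ and $v$, again contradicting transitivity. Hence $L_3=L_2$ and $PL_2$ is symmetric. With $L_1=L_2^T$ we have shown that
\begin{equation}
\cM_\mu\subseteq L_\mu\,\Sym,\qquad
L_\mu^Tg_{\mu\nu}=g_{\mu\nu}L_\nu\qquad(\mu,\nu\in\{1,2,3\},\ \mu\ne\nu).
\label{eq:invariant}
\end{equation}

\emph{Step 4: normal form.}
Relations \eqref{eq:invariant} are preserved by \eqref{eq:change}, with $L_\mu\mapsto u_\mu L_\mu u_\mu^{-1}$. In particular they hold for the original generators. Every matrix is similar to its transpose, so the three $L_\mu$ are similar, and we can make them all equal to one matrix $\Lambda$. Then \eqref{eq:invariant} is the assertion of the theorem. Uniqueness follows because $\cM_2=\Lambda\,\Sym$ determines $\Lambda$ up to a scalar.
\end{proof}

Together, Theorems~\ref{thm:construct} and \ref{thm:main} determine both the algebras and their solutions.

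\begin{corollary}[Classification]
\label{cor:class}
Let $\cS_1,\cS_2,\cS_3$ be quadratic algebras with degree-one bases $x,y,z$. Suppose that they are domains and that each $n_\alpha\ge\binom{N+1}2$. A solution \eqref{eq:ansatz} with invertible $a,b,c$ exists if and only if, as graded algebras,
\[
\cS_1\cong\cS_3\cong\cP_\Lambda,\qquad \cS_2\cong\cP_{\Lambda^{-1}}
\]
for some $\Lambda\in GL_N(\C)$. In the standard generators of these algebras, invertible matrices $a,b,c$ give a solution if and only if there are $s,t\in\C^\times$ with
\begin{equation}
\Lambda^Ta=s\,a\Lambda,\qquad \Lambda^Tb=st\,b\Lambda,\qquad \Lambda^Tc=t\,c\Lambda .
\label{eq:all}
\end{equation}
\end{corollary}

\begin{proof}
If a solution exists, then equality holds in \eqref{eq:bound}, and by dimension the inclusions in \eqref{eq:invariant} are equalities. These fix the defining relations of the three algebras. In standard generators each $L_\mu$ is a multiple of $\Lambda$. Writing $L_1=\Lambda$, $L_2=s\Lambda$ and $L_3=st\Lambda$ turns \eqref{eq:invariant} into \eqref{eq:all}.

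Conversely, under \eqref{eq:all} the computation in \eqref{eq:cycle} acquires the factor $st\cdot t^{-1}\cdot s^{-1}=1$, so \eqref{eq:trace} holds. Invertible solutions exist because $\cH_\Lambda$ contains an invertible matrix.
\end{proof}

\begin{remark}[Quantum affine spaces]
Suppose the three algebras are quantum affine spaces. Then $\cM_\mu=L_\mu\,\Sym$ contains the matrix units $E_{ii}$. Each $L_\mu^{-1}E_{ii}$ is symmetric, so $L_\mu$ is diagonal. The exchange parameters thus have the ratio form as soon as \emph{one} solution with invertible, not necessarily diagonal, coefficient matrices exists. If $a,b,c$ are diagonal, \eqref{eq:invariant} gives $L_1=L_2=L_3$, and we recover Theorems~4.1 and 4.2 of \cite{PMK}.
\end{remark}

\begin{remark}[Excluded algebras]
The rank-one matrices in $L\,\Sym$ form a copy of $\PP^{N-1}$ up to scale. For a three-dimensional Sklyanin algebra whose point scheme is an elliptic curve \cite{ATV}, the rank-one matrices in $\cM_\mu$ form only that curve. Such an algebra therefore cannot occur at any site in Corollary~\ref{cor:class}.
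\end{remark}

\begin{remark}[Both hypotheses are needed]
\label{rem:sharp}
Every space of matrices arises as $\cM_\mu$ for a quadratic algebra, namely the one whose relations form its annihilator. Take $a=b=c=1$, so that \eqref{eq:trace} reads $\tr(M_1[M_2,M_3])=0$.

First let all three spaces be the upper triangular matrices. This is a solution with $n_\mu=\binom{N+1}2$. The spaces are not transitive, so they are not of the form $L\,\Sym$. Thus integrality cannot be dropped.

Next let $\cM_1=\cM_3=\operatorname{Mat}_N(\C)$ and $\cM_2=\C1$. This is a solution in which $x$ is integral and $n_2+n_3=N^2+1$, yet $x$ obeys no quadratic relation. Thus the threshold $N(N+1)$ cannot be lowered to $N^2+1$. For $N=2$ it is optimal.
\end{remark}

\section{Finite- and infinite-dimensional representations}
\label{sec:reps}

\subsection{Examples : weighted shifts and singular matrices}
\label{subsec:examples}

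Fix $p\in\C^N$. On the space $c_{00}(\Z)$ with basis $|k\rangle$, $k\in\Z$, define
\begin{equation}
x_i|k\rangle=z_i|k\rangle=(\Lambda^kp)_i\,|k+1\rangle,\qquad
y_i|k\rangle=(\Lambda^{-k}p)_i\,|k+1\rangle .
\label{eq:shifts}
\end{equation}
The coefficient of $|k+2\rangle$ in $x_i(\Lambda x)_j|k\rangle$ is $(\Lambda^{k+1}p)_i(\Lambda^{k+1}p)_j$, which is symmetric in $i,j$. The same holds for $y$ with $\Lambda^{-1}$, so Theorem~\ref{thm:construct} applies.

For diagonal $\Lambda$ and $p=(1,\dots,1)$, these are the weighted shifts of \cite{PMK}. If also $\Lambda^d=1$, we may read $k$ modulo $d$. This gives the finite Weyl realization of \cite{PMK}, written in the eigenbasis of their matrix $V_d$.

There is also a realization on $\C^N$ with no root-of-unity condition. Let $\Lambda=1\oplus\Gamma$ with any $\Gamma\in GL_{N-1}(\C)$, and set
\begin{equation}
x_1=z_1=\Lambda,\qquad y_1=\Lambda^{-1},\qquad x_i=y_i=z_i=E_{1i}\quad(i\ge2).
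\label{eq:singular}
\end{equation}
The relations follow from $E_{1i}\Lambda=\sum_k\Lambda_{ik}E_{1k}$, $\Lambda E_{1i}=E_{1i}$ and $E_{1i}E_{1j}=0$ for $i,j\geq2$. Taking $a=1\oplus a'$ with $a'\in\cH_\Gamma$ gives the invertible matrix
\[
A=\Lambda\otimes\Lambda^{-1}+\sum_{i,j\ge2}a'_{ij}\,E_{1i}\otimes E_{1j},
\]
and similarly for $B$ and $C$. The case $N=2$ is the singular qubit example of \cite{PMK}. For $N=3$, a Jordan block $\Gamma$ gives invertible $9\times9$ triples of Jordanian type.

\subsection{Strong purity : a four-site identity}

For an operator $R$ on $V\otimes W$, define on $V\otimes W\otimes V\otimes W$
\begin{equation}
\Theta(R)=[\,R_{12}R_{34},\;R_{14}R_{32}\,].
\end{equation}
The condition $\Theta(R)=0$ is invariant under nonzero rescalings and under conjugation by $g\otimes h$, for arbitrary invertible $g$ and $h$.

\begin{theorem}[Four-site obstruction]
\label{thm:four}
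In Theorem~\ref{thm:construct} one always has $\Theta(A)=0$. If $\Lambda^2$ is not scalar, then $\Theta(B)\ne0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n_1=n_3=\binom{N+1}2$ and $b\in\cH_\Lambda$ is invertible;
\item[(ii)] $\Lambda=1\oplus\Gamma$, the families $x$ and $z$ are each linearly independent, $x_1$ and $z_1$ are invertible, and $b\in\cH_\Lambda$ is generic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=\sum r_{ij}\,x_i\otimes w_j$, where $w$ is $y$ or $z$. Choose a functional $\phi_k$ at each of the four sites. Let $P_k$ be the matrix $(\phi_k(x_ix_j))$ for odd $k$, and $(\phi_k(w_iw_j))$ for even $k$. The product functional sends $R_{12}R_{34}R_{14}R_{32}$ to
\begin{equation}
\tr(P_1\,r\,P_4^T\,r^T\,P_3\,r\,P_2^T\,r^T).
\label{eq:fourtrace}
\end{equation}
It sends the other term of $\Theta(R)$ to the same expression with every $P_k$ transposed. For $R=A$, the matrices $P_1,P_3,P_2^T,P_4^T$ all lie in $\Lambda\,\Sym$. Hence $\Theta(A)=0$ by \eqref{eq:cycle}.

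(i) For $R=B$ we can write $P_k=S_k\Lambda^{-T}$ for $k=1,3$, and $bP_k^Tb^T=\Lambda^{-T}S_k$ for $k=2,4$, with arbitrary symmetric $S_k$. Put $K=(\Lambda^{-2})^T$. Then $\Theta(B)=0$ would give
\[
\tr(S_1KS_4S_3KS_2)=\tr(S_1KS_2S_3KS_4).
\]
With $S_k=v_kv_k^T$ this becomes
\[
(v_1^TKv_4)(v_4^Tv_3)(v_3^TKv_2)(v_2^Tv_1)=(v_1^TKv_2)(v_2^Tv_3)(v_3^TKv_4)(v_4^Tv_1).
\]
All eight factors are irreducible. Comparing those that involve both $v_1$ and $v_2$ shows that $K$ is scalar, a contradiction.

(ii) Since $\Theta(B)$ is polynomial in $b$, one nonzero value suffices. Take $b=1\oplus\epsilon b'$ with $b'\in\cH_\Gamma$ invertible. Then $B=B_0(1+\epsilon m)$, where
\[
B_0=x_1\otimes z_1,\qquad m=\sum_{i,j\ge2}b'_{ij}\;x_1^{-1}x_i\otimes z_1^{-1}z_j .
\]
Relation \eqref{eq:twisted} with $j=1$ gives
\begin{equation}
x_1^{-1}x_ix_1=(\Lambda x)_i,
\label{eq:inner}
\end{equation}
and likewise for $z$. Using $\Gamma^Tb'\Gamma=b'\Gamma^2$, we find
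\[
f:=B_0^{-1}mB_0-m=\sum_{i,j\ge2}\bigl(b'(\Gamma^2-1)\bigr)_{ij}\;x_1^{-1}x_i\otimes z_1^{-1}z_j\ne0 .
\]
The coefficient of $\epsilon$ in $\Theta(B)$ is
\[
(B_0\otimes B_0)^2\,(f_{12}+f_{34}-f_{14}-f_{32}).
\]
The elements $1$ and $x_1^{-1}x_i$, $i\geq2$, are linearly independent, and the same holds for $z$. The four terms are therefore linearly independent, and the coefficient is nonzero.
\end{proof}

Next we pass to spectral families. On $c_{00}(\Z)\otimes c_{00}(\Z)$, a meromorphic family means a matrix of meromorphic functions with finitely many nonzero entries in each column. On Hilbert space, the argument below applies equally to norm-meromorphic families of bounded operators.

\begin{proposition}[No common spectral family]
\label{prop:nofamily}
Let $R$ be meromorphic on $\Omega\times\Omega$, where $\Omega$ is a connected complex manifold. Suppose that for all $(u,v,w)$ in a nonempty open subset of $\Omega^3$, the triple \eqref{eq:spectral} equals a triple from Theorem~\ref{thm:construct} up to nonzero scalars and invertible local similarities. Then all these triples have $\Theta(B)=0$.
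\end{proposition}

\begin{proof}
By Theorem~\ref{thm:four}, $\Theta(R(u,v))=0$ on a nonempty open subset of $\Omega\times\Omega$. The entries of $\Theta(R)$ are meromorphic, so they vanish identically. In particular $\Theta(R(u,w))=0$.
\end{proof}

The proposition allows non-diagonal similarities and families of non-difference form. These are the two possibilities left open in \cite{PMK}.

\begin{corollary}[Purity criterion]
\label{cor:pure}
Let $\lambda_1,\dots,\lambda_N\in\C^\times$ be distinct. Consider the weighted-shift realization of \cite{PMK}, or the Weyl realization in any dimension $d$ when all $\lambda_i^d=1$. The family of triples with diagonal $a,b,c$ is strongly purely scalene if and only if the numbers $\lambda_i^2$ are not all equal. In particular, it is always strongly purely scalene for $N\ge3$.
\end{corollary}

\begin{proof}
Put $\mathcal A(k)=\sum_ia_{ii}\lambda_i^k$, and define $\mathcal B$ and $\mathcal C$ in the same way. The operators $A,B,C$ send $|k,l\rangle$ to $|k+1,l+1\rangle$ with weights $\mathcal A(k-l)$, $\mathcal B(k+l)$ and $\mathcal C(l-k)$.

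As computed in \cite{PMK}, the difference of the two sides of \eqref{eq:YBE} for $R=B$ acts on $|k,l,m\rangle$ with weight
\begin{equation}
\mathcal B(k+m+1)\bigl[\mathcal B(l+m)\mathcal B(k+l+2)-\mathcal B(k+l)\mathcal B(l+m+2)\bigr].
\label{eq:defect}
\end{equation}
If all $\lambda_i^2$ are equal, this vanishes identically and the family is not even weakly pure.

Suppose they are not all equal. At $(k,l,m)=(1,0,0)$ the weight \eqref{eq:defect} is
\[
\mathcal B(2)\sum_{i<j}b_{ii}b_{jj}(\lambda_i-\lambda_j)(\lambda_i^2-\lambda_j^2),
\]
a nonzero polynomial in $b$. The corresponding weights for $A$ and $C$ on $|0,0,0\rangle$ are $\mathcal A(0)^2[\mathcal A(-1)-\mathcal A(1)]$ and $\mathcal C(0)^2[\mathcal C(1)-\mathcal C(-1)]$. These are also nonzero polynomials, since some $\lambda_i^2\neq1$. This proves weak purity.

The generators are invertible, and they are linearly independent by the Vandermonde determinant. Theorem~\ref{thm:four}(ii), applied to $\Lambda/\lambda_1$, gives $\Theta(B)\ne0$ for generic diagonal $b$. Proposition~\ref{prop:nofamily} then excludes \eqref{eq:spectral}.
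\end{proof}

\subsection{Transfer matrices : self-commutativity}

In general \eqref{eq:scalene} leads only to cross-commutativity of the $B$ and $C$ transfer matrices \cite{PMK0,PMK}. For the present solutions more is true.

\begin{proposition}[Commuting transfer matrices]
\label{prop:transfer}
In Theorem~\ref{thm:construct}, let $\Lambda=1\oplus\Gamma$. Let $x$ and $y$ act on finite-dimensional auxiliary spaces, with $x_1$ and $y_1$ invertible. On a chain of $L$ sites define
\[
t_B=\tr_0\bigl(B^{(1)}_{01}\cdots B^{(L)}_{0L}\bigr),\qquad
t_C=\tr_0\bigl(C^{(1)}_{01}\cdots C^{(L)}_{0L}\bigr),
\]
with an arbitrary coefficient matrix from $\cH_\Lambda$ at each site. All these operators commute with one another.
\end{proposition}

\begin{proof}
Write $\widehat\Lambda=\Lambda^{\otimes L}$ and $z_{\mathbf j}=z_{j_1}\otimes\cdots\otimes z_{j_L}$. The family $z_{\mathbf j}$ is $\widehat\Lambda$-commuting. We have $t_B=\sum_{\mathbf j}\tau_{\mathbf j}z_{\mathbf j}$, where
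\[
\tau^T=\chi^T(b^{(1)}\otimes\cdots\otimes b^{(L)}),\qquad
\chi_{\mathbf i}=\tr(x_{i_1}\cdots x_{i_L}).
\]
By \eqref{eq:inner}, $\widehat\Lambda\chi=\chi$. Since each $b^{(k)}$ lies in $\cH_\Lambda$, it follows that $\tau^T\widehat\Lambda=\tau^T$. The same argument applies to $t_C$.

For two such vectors $\tau,\tau'$, contract the relation $z_{\mathbf i}(\widehat\Lambda z)_{\mathbf j}=z_{\mathbf j}(\widehat\Lambda z)_{\mathbf i}$ with $\tau_{\mathbf i}\tau'_{\mathbf j}$. The result is $tt'=t't$.
\end{proof}

This covers every Weyl realization, as well as \eqref{eq:singular}. In the Weyl case each transfer matrix is a fixed global shift times an operator diagonal in the product basis. We therefore do not claim an interacting integrable chain.

\section{Conclusions}
\label{sec:conclusions}

The exchange relations assumed in \cite{PMK} are the diagonal case of relations that the scalene equation itself imposes. Among quadratic domains with at least $\binom{N+1}2$ independent quadratic monomials, the twisted polynomial algebras are the only ones that carry a nondegenerate bilinear solution. Every such solution lies in a family with at least $3N$ free coefficients. Table~\ref{tab:summary} compares the two sets of results.

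\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Ref.~\cite{PMK} & This work\\
\midrule
Commutation relations & assumed, $q$-commuting & derived\\
Coefficient matrices & diagonal, all values & one arbitrary invertible triple\\
Deformation parameter & diagonal $\Lambda$ & any $\Lambda\in GL_N(\C)$\\
Strong purity, Weyl & $d=N=3,4$ & exact criterion for all $d,N$\\
Strong purity, weighted shifts & unresolved & exact criterion\\
Transfer matrices, Weyl & cross-commuting & all mutually commuting\\
\bottomrule
\end{tabular}
\caption{Comparison with the earlier classification and purity results.}
\label{tab:summary}
\end{table}

Two questions remain. For $N\ge3$ we do not know whether the relations in Theorem~\ref{thm:main} are already forced when $N^2+2\le n_\beta+n_\gamma<N(N+1)$; Remark~\ref{rem:sharp} shows that one cannot go lower. We have also not classified solutions with singular coefficient matrices, where the two operators meeting at a site may involve different subspaces of generators.

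\appendix
\section{Two lemmas on spaces of matrices}
\label{app:lemmas}

The first lemma is a standard transversality argument.

\begin{lemma}
\label{lem:simple}
In a transitive space $\mathcal F\subseteq\operatorname{Mat}_N(\C)$, the matrices with $N$ distinct eigenvalues form a dense Zariski-open subset.
\end{lemma}

\begin{proof}
The condition is the non-vanishing of a discriminant, so one such matrix suffices. By transitivity,
\[
Z=\{(F,[v])\in\mathcal F\times\PP^{N-1}:Fv\in\C v\}
\]
is a vector bundle over $\PP^{N-1}$, and hence a manifold. By Sard's theorem the projection $Z\to\mathcal F$ has a regular value $F$.

Let $Fv=\theta v$ with $v\neq0$. Tangent vectors to $Z$ at $(F,[v])$ satisfy \eqref{eq:perturb}, and by regularity every $\dot F\in\mathcal F$ occurs. Since $\dot Fv$ is arbitrary, $F-\theta$ is surjective on $\C^N/\C v$. Thus every eigenvalue $\theta$ of $F$ is algebraically simple.
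\end{proof}

The second lemma is closely related to Atkinson's theorem on primitive spaces of matrices of bounded rank \cite{Atkinson,dSP}. We give a direct proof of the form we need.

\begin{lemma}
\label{lem:rankone}
Let $\psi$ be a biholomorphism between nonempty open subsets of $\PP^{N-1}$. Suppose that a linear space $\cM$ contains $v\xi^T$ whenever $[\xi]=\psi([v])$. Then $\dim\cM\ge\binom{N+1}2$. If equality holds, then $\cM=L\,\Sym$ for an invertible $L$.
\end{lemma}

\begin{proof}
The statement is unaffected by multiplying $\cM$ on either side by invertible matrices. We may therefore choose coordinates in which
\[
v=(1,t),\qquad \xi=(1,\varphi(t)),\qquad \varphi(t)=t+\varphi^{(2)}(t)+O(|t|^3),
\]
with $t\in\C^{N-1}$ near $0$ and $\varphi^{(2)}$ quadratic. An element of the annihilator of $\cM$ consists of a scalar $\kappa$, vectors $r,s$ and a matrix $K$, and it satisfies
\begin{equation}
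\kappa+r^Tt+s^T\varphi(t)+t^TK\varphi(t)=0 .
\label{eq:annihilator}
\end{equation}
The terms of degree $0$, $1$ and $2$ give
\[
\kappa=0,\qquad r=-s,\qquad t^TKt=-s^T\varphi^{(2)}(t).
\]
The element is thus determined by $s$ and the antisymmetric part of $K$. The annihilator has dimension at most $(N-1)+\binom{N-1}2=\binom N2$, which proves the bound.

In the case of equality, every choice of $s$ and of the antisymmetric part occurs. The choices with $s=0$ give $t_i\varphi_j=t_j\varphi_i$ for all $i,j$. Hence $\varphi(t)=\eta(t)\,t$ with $\eta$ holomorphic and $\eta(0)=1$. For $N=2$ this already follows from the form of $\varphi$.

Now take $s=e_1$. Equation \eqref{eq:annihilator} becomes
\[
t^TKt=t_1\,(\eta^{-1}-1).
\]
The left side is homogeneous of degree two, so $\eta^{-1}-1$ is a linear form $\ell(t)$. Therefore $\xi$ is proportional to $(1+\ell(t),t)=hv$ for a fixed invertible matrix $h$. The matrices $vv^Th^T$, with $[v]$ in an open set, span $\Sym\,h^T=h^{-1}\Sym$. By dimension this is all of $\cM$.
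\end{proof}

\end{document}
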